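# Forbidden submaps for symbolic maps of bounded level

Claude

*Autonomous unpublished manuscript*

**Abstract.** A labelled network with leaf set $X$, possibly with several roots, assigns to each pair of leaves the label of their least common ancestor, or $\odot$ if they share no ancestor. Huber, Moulton and Scholz characterized the maps that arise in this way from networks of level $0$, and asked about level $1$. We extend their characterization to every level $k$ for networks with the *Helly property*, which says that leaves that pairwise share an ancestor have a common ancestor. All arboreal networks and all single-rooted networks have this property. We show that a map arises from such a network of level at most $k$ if and only if it contains no subdivision of a member of a finite list of maps on $O(k^2)$ points, and that recognition is fixed-parameter tractable in $k$. We also show that, without the Helly property, a finite list exists for $k\le 1$ but for no $k\ge 2$.

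## 1. Introduction

Let $X$ be a finite set, $M$ a non-empty set of symbols, and $\odot\notin M$. A *symbolic map* on $X$ is a map $d:\binom X2\to M\cup\{\odot\}$. Its graph $G_d$ has vertex set $X$, and its edges are the pairs on which $d$ is not $\odot$. A labelled network with leaf set $X$ *explains* $d$ if the pairs that share an ancestor are the edges of $G_d$, and each such pair $x,y$ has a unique least common ancestor, labelled $d(x,y)$.

The maps explained by rooted trees are the symbolic ultrametrics of Gurvich [5] and of Böcker and Dress [2]. Huber, Moulton and Scholz [9] treated *arboreal* networks, which may have several roots but whose underlying graph is a tree. Their main theorem implies that a minimal map not explained by such networks either has at most five points or has a cycle as its graph. They asked whether similar results hold for level-1 networks with several roots.

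Beyond level $0$, the characterizations that we know of concern single-rooted networks. Hellmuth and Scholz described the two-symbol maps explained by galled trees [6], and found their 25 forbidden submaps [7]. Lindeberg, Scholz and Hellmuth [11] gave a structural characterization and a polynomial-time algorithm for galled trees with any number of symbols. Two-symbol maps explained by networks with one hybrid vertex per block, of arbitrary indegree, are characterized in [12]. For a different problem, the reconstruction of arboreal networks from small subtrees, see [10].

Here we consider any number of roots, any set of symbols and any level. The *level* of a network is the largest number of independent cycles in one of its 2-edge-connected components. Our main result, Theorem 5.2, states that the maps explained by Helly networks of level at most $k$ are characterized by excluding the subdivisions of maps on $O(k^2)$ points. The bound does not depend on $M$. For $k=0$ the excluded maps are those of [9], the cycles being the subdivisions of the 4-cycle. For maps that never take the value $\odot$ we obtain a finite list of forbidden submaps for single-rooted networks of each level (Corollary 5.3). We also give a recognition algorithm (Theorem 5.4).

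Theorem 6.1 determines when the Helly property is needed. It can be dropped for $k=1$, which answers the question from [9] for all level-1 networks. It cannot be dropped for any $k\ge2$.

Three of our tools adapt known ideas. Our splits are a coloured, directed variant of those of Cunningham [3]. Proposition 3.3 is modelled on results for primitive structures by Ehrenfeucht and Rozenberg [4] and by Schmerl and Trotter [13]. Proposition 4.2 is in the spirit of the chain reduction of Allen and Steel [1].

Section 2 contains definitions and basic lemmas. In Section 3 we decompose maps into prime maps, and in Section 4 we study the networks that explain prime maps. Section 5 contains the main theorem and the algorithm. Section 6 concerns networks without the Helly property, with one proof deferred to the Appendix. We close with some open problems in Section 7.

## 2. Preliminaries

Adjacency, neighbours and cliques in $X$ refer to $G_d$. Single elements count as cliques. A *submap* is a restriction $d|Y$ with $Y\subseteq X$. We abbreviate $d|(X\setminus\{x\})$ to $d-x$, and $Y\cup\{x\}$ to $Y+x$. All constants implied by $O(\cdot)$ are absolute.

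To pass freely to submaps, we relax the definition of a network. A *model* of $d$ is a finite acyclic digraph $N$ with a labelling $t:V(N)\to M$, in which the elements of $X$ are vertices of outdegree $0$, and such that for distinct $x,y\in X$:

- if $d(x,y)=\odot$, then $x$ and $y$ have no common ancestor;
- otherwise they have a common ancestor $\operatorname{lca}(x,y)$ that is a descendant of all their common ancestors and has label $d(x,y)$.

The *cluster* $C(v)$ is the set of descendants of $v$ in $X$. It is a clique. The model is *Helly* if every clique lies in a cluster. A *blob* is a connected component of what remains after deleting all cut-arcs, and it is *trivial* if it is a single vertex. The *level* of $N$ is the maximum of $|E|-|V|+1$ over its blobs. It does not increase when we take subgraphs, subdivide arcs or attach trees.

Let $\lambda(d)$ be the least level of a Helly model of $d$, and $\lambda^*(d)$ the least level of any model. Both exist, since the cover digraph of the non-empty cliques can be labelled to give a Helly model. Neither increases on passing to a submap, and each is the maximum of its values on the components of $G_d$. **We write $\Lambda$ for either $\lambda$ or $\lambda^*$**, with models understood to be Helly in the first case. An *obstruction* for $\Lambda\le k$ is a map with $\Lambda>k$ all of whose proper submaps have $\Lambda\le k$.

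Suppose that $G_d$ is connected and $|X|\ge2$. Then any model can be turned into a network in the sense of [9] without increasing its level or losing the Helly property. To do so, repeatedly delete vertices with empty cluster and roots of outdegree $1$, suppress vertices of indegree and outdegree $1$ (discarding parallel arcs), and finally add pendant arcs at the elements of $X$ where necessary. So nothing is lost by using models.

We call $d$ *arboreal* if an arboreal network explains it. Such networks are Helly [9, Proposition 3.2 and Lemma 4.2]. We use the following form of [9, Theorem 7.5], in which Ptolemaic graphs are described as in [8]. The *gem* is a path on four vertices together with a vertex adjacent to all four.

**Theorem 2.1.** *Let $G_d$ be connected and $|X|\ge2$. Then $d$ is arboreal if and only if $G_d$ is chordal and has no induced gem, and $d$ has none of the following:*

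1. *a triangle carrying three different symbols;*
2. *a clique $\{x,y,z,u\}$ with $d(x,y)=d(y,z)=d(z,u)\ne d(z,x)=d(x,u)=d(u,y)$;*
3. *four elements $x,y,z,u$ of which $z,u$ is the only non-adjacent pair, with $d(x,z)\neq d(y,z)$.*

A model is *normal* if it is connected, no cluster is empty, the elements of $X$ have degree $1$, each vertex of a non-trivial blob meets at most one cut-arc, and every other vertex has degree at most $3$.

**Lemma 2.2.** *If $G_d$ is connected, then every model of $d$ can be made normal without increasing its level, losing the Helly property, or changing the cluster of any $\operatorname{lca}(x,y)$.*

*Proof.* Delete the vertices with empty cluster. Replace each remaining vertex $v$ by a directed path, all labelled $t(v)$, as follows. The first vertex receives the incoming non-cut arcs. Next comes one vertex for each incoming cut-arc, and then one for each outgoing cut-arc. The last vertex receives the outgoing non-cut arcs, and takes the name $v$ if $v\in X$. Delete any new vertex with empty cluster.

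If $v=\operatorname{lca}(x,y)$, then the lowest common ancestor of $x,y$ on the path of $v$ is their new least common ancestor. To see this, let $u\ne v$ be an old common ancestor and take a directed path from $u$ to $v$. If its first arc is not a cut-arc, then the whole path of $u$ lies above that arc. If it is a cut-arc, then $x$ and $y$ can be reached only through it.

Contracting the new arcs maps each new blob into an old one and preserves its number of independent cycles. The remaining assertions are immediate. ∎

If $r$ arcs join two disjoint connected subgraphs of a model, then its level is at least $r-1$. This gives the following bound.

**Lemma 2.3.** *Suppose that $G_d[Z]$ is connected, and that $x\notin Z$ has $r$ neighbours in $Z$ at pairwise distance at least $3$ in $G_d[Z]$. Then $\Lambda(d)\ge r-1$.*

*Proof.* In any model, let $V_1$ be the set of ancestors of elements of $Z$, and $V_0$ the set of all other ancestors of $x$. Both sets induce connected subgraphs. For each of the $r$ neighbours $z$, a directed path from $\operatorname{lca}(x,z)$ to $x$ contains an arc from $V_1$ to $V_0$. The cluster of its tail meets $Z$, and only in $z$ or neighbours of $z$. Hence these $r$ arcs are distinct. ∎

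An edge $uv$ of $G_d$ is *free* if it lies in no triangle. To *subdivide* a free edge, reset $d(u,v)$ to $\odot$ and add a new element adjacent only to $u$ and $v$, using any symbols. A *subdivision* of a map is the result of zero or more such steps. A map is *reduced* if it is not a subdivision of a smaller map. Equivalently, it has no element of degree $2$ whose neighbours are non-adjacent and have no other common neighbour.

A *detour* is a non-empty set $Z$ for which there are adjacent $u,v\notin Z$ such that $Z$ has no outside neighbours other than $u$ and $v$, all common neighbours of $u$ and $v$ lie in $Z$, and $d|(Z\cup\{u,v\})$ is arboreal.

**Lemma 2.4.** *Subdividing a free edge, or deleting a detour, does not change $\Lambda$.*

*Proof.* Let $uv$ be free in a map with model $N$. All common ancestors of $u,v$ have cluster $\{u,v\}$, and $\operatorname{lca}(u,v)$ has children $r_u,r_v$ with clusters $\{u\},\{v\}$. Delete these common ancestors. Take an arboreal network for the subdivided edge, or for $Z\cup\{u,v\}$, and identify its leaves $u,v$ with $r_u,r_v$. The result is a model of the larger map, and it is Helly if $N$ is. Its level is no larger, since a path from $r_u$ to $r_v$ has been replaced by a tree.

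Conversely, let $w$ subdivide $uv$, and take a model of the subdivided map. Choose a child $r_u$ of $\operatorname{lca}(u,w)$ with cluster $\{u\}$, and choose $r_v$ likewise. The ancestors of $w$ form a connected subgraph adjacent to $r_u$ and $r_v$, and their clusters lie in $\{u,w\}$ or $\{v,w\}$. Replace them by one root with label $d(u,v)$ and children $r_u,r_v$. This does not increase the level or destroy the Helly property. ∎

## 3. Splits and prime maps

In this section we decompose a map in the way that a cut-arc decomposes a network.

For a partition of $X$ into non-empty sets $A,B$, write $A\to B$ if there are a clique $F\subseteq B$ (possibly empty) and a map $f:A\to M\cup\{\odot\}$ such that, for all $a\in A$,
$$d(a,b)=f(a)\quad(b\in F),\qquad d(a,b)=\odot\quad(b\in B\setminus F).$$
We call this a *split* with *sides* $A$ and $B$. It is *non-trivial* if $|A|,|B|\ge 2$. The *frontier* of a side consists of its elements with a neighbour in the other side. All of them have the same neighbours there. If $G_d$ is connected, then the frontier of $B$ is $F$.

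A split restricts to a split of any subset that meets both sides. A cut-arc $(u,v)$ of a connected model with elements of $X$ on both sides gives a split with $F=C(v)$.

**Lemma 3.1.** *Let $G_d$ be connected, let $A\to B$, and let $a\in A$ and $b\in B$ be adjacent.*

1. *Suppose that $d|(A+b)$ and $d|B$ have models of level at most $k$, and that the second has a vertex $v$ with $C(v)=F$. Then $d$ has a model of level at most $k$, which is Helly if both given models are.*
2. *$\lambda(d)=\max\{\lambda(d|(A+b)),\lambda(d|(B+a))\}$.*

*Proof.* (1) Take disjoint copies of the two models and add an arc from the copy of $b$ in the first to $v$. A pair in $B$ gains common ancestors only if it lies in $F$, and the new ones are ancestors of $v$. The common ancestors of $a'\in A$ and $b'\in F$ are those of $a'$ and $b$ in the first model. The assertions follow.

(2) In a Helly model of $d|(B+a)$, the maximal clique $F+a$ is a cluster. Apply (1). ∎

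**Lemma 3.2.** *Let $G_d$ be connected, let $S$ be a side, and let $y$ lie in its frontier. Put $X'=(X\setminus S)+y$. Then $G_d[X']$ is connected. If $T$ is a side of $d|X'$ containing $y$, then $T\cup S$ is a side of $d$.*

*Proof.* Connectedness is clear. Put $U=X'\setminus T$. If $y$ has no neighbour in $U$, then no element of $S$ has one, and we are done. So assume that it has one.

If $X\setminus S\to S$, then the frontier of $S$ is a clique of elements that agree with $y$ outside $S$. So the split between $T$ and $U$ extends, whatever its direction.

If $S\to X\setminus S$, then the neighbours of $y$ outside $S$ form a clique on which $d(y,\cdot)$ is constant. This clique contains the frontier of $U$. Hence $U\to T$ implies $T\to U$, and $T\to U$ extends to $T\cup S\to U$. ∎

Call $d$ *prime* if $|X|\ge4$ and $d$ has no non-trivial split, or if $d$ is a triangle carrying three different symbols. A set $Y$ is *prime* if $d|Y$ is. The graph of a prime map is 2-connected, since otherwise there would be a non-trivial split with $|F|\le 1$. By Lemma 3.1 and Theorem 2.1, every obstruction for $\lambda\le 0$ is prime and no prime map is arboreal. For the latter claim, note that an arboreal network with at least four leaves has, once made normal, a cut-arc with two leaves on each side.

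The next result says that a prime map has a prime submap that misses very little of it.

**Proposition 3.3.** *Let $d$ be prime with $|X|\ge6$, and suppose that $G_d$ is not a cycle. Then there is a prime set $Y\subsetneq X$ such that $Q=X\setminus Y$ either has at most four elements, or is the vertex set of a path whose inner vertices have degree $2$ in $G_d$.*

*Proof.* The map $d$ contains an obstruction for $\lambda\le0$. This is prime, and is a proper submap by Theorem 2.1. Let $Y$ be a largest proper prime subset, and assume that $|Q|\ge5$.

Fix $x\in Q$ and start with the connected map $d-x$. While there is a side $S$ with $|S|\ge2$ and $|S\cap Y|\le1$, contract $S$ to one element of its frontier, choosing the element of $Y$ if there is one. Every non-trivial split has such a side. So the process ends at a prime set containing $Y$, which must be $Y$. By Lemma 3.2, we obtain a partition of $X\setminus\{x\}$ into sides $S^x_y$ of $d-x$, where $S_y^x\cap Y=\{y\}$ for $y\in Y$.

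Suppose that $z\in Q$ has a neighbour in $Y$. We claim that $\{y,z\}$ is a side of $d|(Y+z)$ for at most one $y\in Y$. Suppose that this holds for both $y$ and $y'$, and put $W=Y\setminus\{y,y'\}$. If $y$ were the only neighbour of $z$ in $Y$, it would be the only neighbour of $y'$ in $Y$, contrary to 2-connectedness. By symmetry, $z$ lies in the frontier of both sides. Thus $y,y',z$ have the same neighbours in $W$.

If one of the two splits is directed away from its pair, then these neighbours form a clique on which $d(z,\cdot)$ is constant. So $d(y,\cdot)$ and $d(y',\cdot)$ are constant on it too, and $\{y,y'\}\to W$. Otherwise $y$ and $y'$ are adjacent and agree on $W$, so $W\to\{y,y'\}$. Both contradict primality if $|Y|\ge4$. If $|Y|=3$, then in either case two pairs of $Y$ carry the same symbol, again a contradiction. This proves the claim.

Hence there is an element $h(z)\in Y$ with $z\in S^x_{h(z)}$ for all $x\in Q\setminus\{z\}$. Let $Q_0$ be the set of elements of $Q$ with no neighbour in $Y$. An element of $Q_0$ is never in the frontier of a set $S_y^x$, so its neighbours in $d-x$ lie in the same set as it does.

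Suppose that some path has at least one inner vertex, has all its inner vertices in $Q_0$, and has ends with different values of $h$. Take a shortest one. By the previous paragraph it contains every $x\in Q$, and so it is the required path.

Otherwise all neighbours of any one component of $G_d[Q_0]$ have the same value of $h$. Assign this value to the component, and put $S_y=h^{-1}(y)+y$. Since $G_d-x$ is connected, $S_y\setminus\{x\}=S^x_y$ for all $x\in Q$. Choose $y$ with $|S_y|\ge2$, and a neighbour $y'\in Y$ of $y$. As $d$ is prime, $S_y$ is not a side of $d$.

For either direction of a split between $S_y$ and its complement, $F$ and $f$ are determined by $d(y,\cdot)$ and $d(y',\cdot)$. So the failure of that direction is witnessed by $y$, $y'$ and at most two further elements. Choose $x\in Q$ outside these at most four witnesses. Then $S^x_y$ is not a side of $d-x$, a contradiction. ∎

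## 4. Blobs and chains

In this section we show that a prime map of bounded level consists mostly of a few chains, and that long chains can be shortened. We assume that $k\ge1$.

Call $T\subseteq X$ *unsplit* in $d$ if $|T|\ge4$ and no split of $d$ has two elements of $T$ on each side. Every prime set with at least four elements is unsplit. Let $T$ be unsplit, let $G_d$ and $G_d[T]$ be connected, and let $N$ be a normal model. Each cut-arc has at most one element of $T$ on one of its sides. Always moving towards the other side leads to a blob $\beta$, which is non-trivial by the degree conditions. We call it the *central blob* for $T$.

Each $z\in X$ is separated from $\beta$ by the cut-arc at some vertex $\pi(z)$ of $\beta$. We say that $z$ is *attached* at $\pi(z)$, and call the set of elements attached at one vertex a *piece*. The map $\pi$ is injective on $T$.

Give each $s\in T$ a *letter* $(\varepsilon(s),\ell(s))\in\{0,1\}\times M$, as follows. If the cut-arc at $\pi(s)$ leaves $\beta$, then $s\in C(\pi(s))$, and the letter is $(1,t(\pi(s)))$. If it enters $\beta$, then the letter is $(0,f(s))$, where $f$ comes from the split at that arc. For $z$ outside the piece of $s$ we have:

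- **(F1)** if $z\in C(\pi(s))$, then $d(s,z)=\ell(s)$;
- **(F2)** if $z\notin C(\pi(s))$ and $\varepsilon(s)=0$, then $d(s,z)=\odot$;
- **(F3)** if $\varepsilon(s)=1$, then the common ancestors of $s,z$ are those of $\pi(s),z$.

We may therefore discard everything outside $\beta$ and reattach each $s\in T$. If $\varepsilon(s)=1$, make it a child of $\pi(s)$. Otherwise give it a new root, with label $\ell(s)$ and children $s,\pi(s)$. This gives a model of $d|T$ whose only non-trivial blob is $\beta$, which we call the *trimmed model*. Trimming preserves the Helly property and, within $T$, the clusters of least common ancestors.

Put $1\cdot g=g$ and $0\cdot g=\odot$. Let $U$ be a set whose elements have letters. The *profile* of $z\notin U$ is the function $d(z,\cdot)$ on $U$. We call $z$ *regular* on $U$ if its profile is $\ell$, in which case $z$ is *below* $U$, or is $\varepsilon g$ for a constant $g\in M\cup\{\odot\}$.

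Two elements are *alike* if both have $\varepsilon=0$, or if both have $\varepsilon=1$ and the same value of $\ell$. A set is *mixed* if its elements are not all alike. On a mixed set the functions $\ell$ and $\varepsilon g$, for $g\in M\cup\{\odot\}$, are all different.

A *track* is a directed path in $\beta$ each of whose vertices has exactly one incoming and one outgoing arc in $\beta$. Let $z$ not be attached to the track $R$. If $z$ is a descendant of one vertex of $R$, then it is a descendant of all of them. Otherwise, its common ancestors with any vertex of $R$ are exactly its common ancestors with the vertex that precedes $R$ in $\beta$. So by (F1)–(F3):

- **(F4)** an element that is not attached to a track is regular on the elements of $T$ that are.

A *chain* is a sequence $S=(s_1,\dots,s_m)$ of distinct elements with letters, such that no two consecutive elements are alike and
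$$d(s_i,s_j)=\varepsilon(s_j)\,\ell(s_i)\qquad(i<j).$$
It is *closed* in $d$ if every element outside $S$ is regular on $S$. Note that an interval of a closed chain is closed.

**Lemma 4.1.** *Let $S$ be a chain and let $U\subseteq S$ with $|U|\ge3$. Suppose that some $a\in S$ precedes $U$, and that some $b\in S$ with $\varepsilon(b)=1$ follows $U$. Suppose also that $U$ has a second assignment of letters $(\varepsilon',\ell')$ for which all elements of $S\setminus U$ are regular on $U$. Then $U$ is mixed, $(\varepsilon',\ell')=(\varepsilon,\ell)$ on $U$, and $U$ contains an interval of $S$ with at least $|U|-4$ elements.*

*Proof.* We first show that any three consecutive elements $u_1,u_2,u_3$ of $U$ form a mixed set. Suppose that they are alike. Then the successors $s,s'$ of $u_1,u_2$ in $S$ lie outside $U$.

If $\varepsilon(u_i)=0$, then $s,s',b$ are adjacent to exactly one, two and three of the $u_i$, respectively. If $\varepsilon(u_i)=1$, then their profiles on the triple have the forms $(g_1,g_2,g_2)$, $(g_3,g_3,g_4)$ and $(g_5,g_5,g_5)$, with $g_1\neq g_2$, $g_3\neq g_4$ and $g_5\ne\odot$. In either case none of the three profiles is identically $\odot$, and no two are both of the form $\varepsilon' g$. So two of them equal $\ell'$, which is impossible.

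On $U$, the profiles of $b$ and $a$ are $\ell$ and $\varepsilon\,\ell(a)$. Suppose that $\ell=\varepsilon'g$. Then $\varepsilon'\equiv1$ and $\ell$ is constant, so $\varepsilon$ is not constant, and $a$ is not regular for the second assignment. Hence $\ell=\ell'$. The profile of $a$ differs from $\ell$ and is not identically $\odot$, so $\varepsilon=\varepsilon'$.

Finally, suppose that $s\in S\setminus U$ has at least three elements of $U$ on either side. On the earlier ones its profile is $\ell$ or identically $\odot$, and on the later ones it is $\varepsilon\,\ell(s)$. Both sets are mixed, so $s$ is not regular, a contradiction. Thus $U$ without its first two and last two elements is an interval. ∎

**Proposition 4.2.** *There is an absolute constant $\kappa$ such that the following holds for every closed chain $S$ of $d$.*

1. *Suppose that $y\in S$, that $G_d-y$ is connected, and that some interval $S_0$ of $S$ with $y\notin S_0$ and $|S_0|\ge\kappa k$ is unsplit in $d-y$. If $\Lambda(d-y)\le k$, then $\Lambda(d)\le k$.*
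2. *If $d$ is prime and $|S|\ge5\kappa k+5$, then such $y$ and $S_0$ exist.*

*Proof.* (1) Dropping one element if necessary, assume that the last element $b$ of $S_0$ has $\varepsilon(b)=1$. Then $b$ is adjacent to the rest of $S_0$. Let $a$ be the first element of $S_0$. Take a normal model $N$ of $d-y$ of level at most $k$, with central blob $\beta$ for $S_0$.

Remove from $\beta$ the vertices $\pi(a)$ and $\pi(b)$, and the at most $2k-2$ vertices that have degree at least $3$ in $\beta$. This leaves $O(k)$ paths. If $s\in S_0$ is attached to one of them, then $\pi(s)$ shares an ancestor with $b$. So $\pi(s)$ is joined to an end of that path by a subpath that changes direction at most once. The vertices $\pi(s)$ on each path are therefore covered by four tracks and four further vertices.

For large enough $\kappa$, some track carries six elements of $S_0$. Cut it at an arc $(w_1,w_2)$ into an upper track $R_1$ and a lower track $R_2$, so that the sets $U_1,U_2\subseteq S_0$ attached to them each have at least three elements. By (F4) and Lemma 4.1, both sets are mixed, and their letters in $N$ agree with their letters in $S$. Fix $s^*\in U_2$ with $\varepsilon(s^*)=1$.

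We claim that $z\in X\setminus S$ is below $S$ if and only if $z\in C(w_2)$, and that otherwise the common ancestors of $z,w_1$ are those of $z,s^*$. Recall that $z$ is regular on $S$. There are three cases.

- If $z\in C(w_2)$, then by acyclicity $z$ is not attached to $R_1$. By (F1) its profile on $U_1$ is $\ell$, so it is below $S$.
- If $z\notin C(w_2)$ and $z$ is not attached to $R_2$, then its profile on $U_2$ has the form $\varepsilon g$, so it is not below $S$. The assertion about ancestors follows from (F3) and the remark before (F4).
- If $z\notin C(w_2)$ and $z$ is attached to $R_2$, then all ancestors of $z$ lie beyond the cut-arc at $\pi(z)$, and none of them is an ancestor of $w_1$. So $z$ has no neighbour in $U_1$, and hence none in $S$. Both sets of common ancestors are empty.

Now regard the old copies of the elements of $S$ as ordinary vertices, and subdivide $(w_1,w_2)$ by vertices $v_1,\dots,v_m$, in this order. If $\varepsilon(s_i)=1$, give $v_i$ the label $\ell(s_i)$ and the child $s_i$. Otherwise add a root with label $\ell(s_i)$ and children $s_i,v_i$. The level is unchanged. By the claim, all pairs that meet $S$ are explained correctly. Any other pair gains common ancestors only if it lies in $C(w_2)$, and these are ancestors of $w_2$. So we have a model of $d$.

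Suppose that $N$ is Helly, and let $K$ be a clique meeting $S$. If all elements of $K\setminus S$ are below $S$, then the parent of the first element of $K\cap S$ is a common ancestor of $K$. Otherwise $\varepsilon\equiv 1$ on $K\cap S$, and $(K\setminus S)+s^*$ is a clique. By the claim, a common ancestor of this clique in $N$ is an ancestor of $w_1$, and hence of all of $K$.

(2) Again assume that the last element $b$ of $S$ has $\varepsilon(b)=1$. Let $Y_1$ be a minimal prime set containing $S$, and apply Proposition 3.3 to it to obtain $Y$. By minimality, $S\not\subseteq Y$. Since $b$ has large degree and is adjacent to the rest of $S$, a path whose inner vertices have degree $2$ contains at most three elements of $S$. Thus $|S\setminus Y|\le4$. Take any $y\in S\setminus Y$, and let $S_0$ be a longest interval of $S$ contained in $Y$. ∎

**Proposition 4.3.** *Let $d$ be reduced and without detours, and suppose that all its proper submaps have $\Lambda\le k$. Let $Y\subseteq X'\subseteq X$, where $Y$ is prime, $|Y|\ge4$, $G_d[X']$ is connected and $\Lambda(d|X')\le k$. Suppose that at most five elements outside $Y$ have a neighbour in $Y$, and put $n=k+|X\setminus Y|$. Then $Y$ can be partitioned into $O(n)$ single elements and $O(n)$ chains that are closed in $d|X'$.*

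*Proof.* Take a normal model of $d|X'$ of level at most $k$, with central blob $\beta$ for $Y$. Remove from $\beta$ one arbitrary vertex, the vertices of degree at least $3$ in $\beta$, and the vertices $\pi(z)$ for $z\in X'\setminus Y$. This leaves $O(n)$ paths. Every non-empty piece on them is a single element of $Y$.

The elements attached to a track within these paths, read from the top, form a closed chain. This follows from (F1), (F2) and (F4), and from the fact that two consecutive alike elements would form a side of $d|Y$. So it suffices to show that the paths contain $O(n)$ sinks of $\beta$.

Let $h_1,\dots,h_m$ be the sinks on one path, in order. Each has an attached descendant $y_j$. Let $W_j$ be the set of elements attached to the subpath from $h_j$ to $h_{j+1}$, and put $Z_j=W_j\setminus\{y_j,y_{j+1}\}$. This subpath has one source, so $y_j$ and $y_{j+1}$ are adjacent. Within $X'$, the neighbours of $Z_j$ lie in $W_j$, and for $1<j<m$ the neighbours of $y_j$ lie in $W_{j-1}\cup W_j$.

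Call $W_j$ *inner* if $3\le j\le m-3$. For an inner set, the corresponding part of the trimmed model is a tree explaining $d|W_j$, so this map is arboreal. If two inner sets lie on different paths, or if their indices differ by at least $4$, then they are at distance at least $3$ in $G_d[Y]$.

Delete from $Y$ an element $y_1$ as above. It lies in no inner set, and what remains is connected. Applying Lemma 2.3 in the proper submap $d-y_1$, we see that each $x\notin Y$ has neighbours in at most $4(k+1)$ inner sets. So at most $20(k+1)$ inner sets have a neighbour outside $Y$.

Suppose that two consecutive inner sets $W_j,W_{j+1}$ have no such neighbour. Since $d$ has no detour, $Z_j=Z_{j+1}=\emptyset$. Then $y_{j+1}$ has degree $2$, and its neighbours are non-adjacent and have no other common neighbour. This is impossible, as $d$ is reduced. Hence there are $O(n)$ inner sets, and so $O(n)$ sinks. ∎

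## 5. Forbidden submaps

In this section we prove the main theorem. The idea is to compare the chains found after deleting two different elements of an obstruction.

**Theorem 5.1.** *For $k\ge1$, every reduced prime obstruction for $\Lambda\le k$ has $O(k^2)$ elements.*

*Proof.* Let $d$ be such an obstruction, with $|X|\geq 12$. It has no detour by Lemma 2.4, and its closed chains have $O(k)$ elements by Proposition 4.2.

We first find a prime set $Y$ such that $2\le|X\setminus Y|=O(k)$ and at most five elements outside $Y$ have a neighbour in $Y$. As $d$ is reduced, $G_d$ has no path on five vertices whose inner vertices have degree $2$. So Proposition 3.3 gives a prime set $Y_1$ with $1\le|X\setminus Y_1|\le4$. If $|X\setminus Y_1|\ge2$, take $Y=Y_1$.

Otherwise write $X=Y_1+x$, and consider a path in $G_d[Y_1]$ whose inner vertices have degree $2$ in that graph. By Lemma 2.3, $x$ has $O(k)$ neighbours on it. As $d$ is reduced, $x$ is adjacent to one of any three consecutive inner vertices. So the path has $O(k)$ vertices. If $G_d[Y_1]$ is a cycle, this gives $|X|=O(k)$ and we are done. If not, Proposition 3.3 applied to $Y_1$ gives the required $Y$. We may assume that $|Y|\ge4$.

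Choose distinct $x,y\in X\setminus Y$. Proposition 4.3 gives two families $\mathcal S$ and $\mathcal S'$, each consisting of $O(k)$ disjoint chains in $Y$ and covering all but $O(k)$ elements of $X$. The chains of $\mathcal S$ are closed in $d-x$, and those of $\mathcal S'$ are closed in $d-y$. Take the first element and the last two elements of every chain of $\mathcal S$, and remove them from the chains of $\mathcal S'$, cutting those chains into intervals. The stated properties of $\mathcal S'$ are preserved.

Let $S\in\mathcal S$ and $S'\in\mathcal S'$, and suppose that $U=S\cap S'$ has at least three elements. The elements of $S\setminus U$ are regular on $S'$, so Lemma 4.1 applies. Thus $U$ is mixed, its letters in $S$ and $S'$ agree, and it contains an interval $I$ of $S$ with $|I|\ge|U|-4$. This interval is closed in $d-x$. Moreover, $x$ is regular on $S'$ and hence on $I$. So $I$ is closed in $d$, and $|U|=O(k)$.

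We claim that $U$ contains one of the first two elements of $S$ or one of the first two elements of $S'$. Suppose not. Let $s$ be either of the first two elements of $S$. Let $s'$ be one of the first two elements of $S'$ with $\varepsilon(s')=1$, where each element carries the letter from its own chain. The profile of $s$ on $U$ is $\varepsilon\,\ell(s)$. Since $s$ is regular on $S'$ and $U$ is mixed, $d(s,s')=\ell(s)$. By symmetry, $d(s,s')=\varepsilon(s)\ell(s')$. So the first two elements of $S$ both have letter $(1,\ell(s'))$, a contradiction.

By the claim, only $O(k)$ of the intersections $S\cap S'$ have three or more elements, and each of these has $O(k)$ elements. There are $O(k^2)$ other intersections. Hence $|X|=O(k^2)$. ∎

**Theorem 5.2.** *There is an absolute constant $\gamma$ such that, for every $k\ge0$, every symbol set $M$ and every symbolic map $d$, the following are equivalent.*

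1. *$\lambda(d)\le k$.*
2. *No submap of $d$ is a subdivision of a map $e$ on at most $\gamma(k+1)^2$ points with $\lambda(e)>k$.*

*Up to renaming points and symbols, there are finitely many such maps $e$ for each $k$.*

*Proof.* Lemma 2.4 shows that (1) implies (2). If $\lambda(d)>k$, then $d$ contains an obstruction $d'$.

Suppose that $d'$ arises from a map $e$ by subdividing an edge $uv$ once. Then $e$ is also an obstruction, by Lemma 2.4. Indeed, $d'-z$ is a subdivision of $e-z$ for $z\ne u,v$, while $e-u$ and $e-v$ are submaps of $d'$. Repeating this, we see that $d'$ is a subdivision of a reduced obstruction $e$.

The graph of $e$ is connected. By Lemma 3.1(2), $e$ is prime if it has at least four points. The bound now follows from Theorem 5.1 if $k\ge1$, and from Theorem 2.1 if $k=0$. ∎

If $d$ never takes the value $\odot$, then a Helly model has a vertex with cluster $X$, and the descendants of that vertex form a single-rooted model. Such a map also contains no proper subdivision. This gives the following.

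**Corollary 5.3.** *A map $d:\binom X2\to M$ is explained by a single-rooted network of level at most $k$ if and only if all its submaps on at most $\gamma(k+1)^2$ points are.*

The same reductions give an algorithm.

**Theorem 5.4.** *Whether $\lambda(d)\le k$ can be decided in time $\phi(k)\,|X|^{O(1)}$, for a computable function $\phi$.*

*Proof.* By Theorem 2.1 we may assume that $k\ge1$. Start with the components of $d$, and discard maps on at most three points, as these have $\lambda\le1$. Replace any map that has a non-trivial split by the two maps in Lemma 3.1(2). For a prime map, whenever possible, undo a subdivision, delete a detour, or delete an element $y$ as in Proposition 4.2(1). These steps preserve the answer, and there are $O(|X|)$ of them.

Each step takes polynomial time.

- Once a crossing edge is fixed, the condition $A\to B$ restricts only pairs of elements, so it is a 2-SAT instance. We can therefore find non-trivial splits and test whether a set is unsplit.
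- In a prime map, 2-connectedness and chordality show that a detour at $u,v$ is the union of those components of $G_d-\{u,v\}$ that contain a common neighbour of $u$ and $v$. It can be tested using Theorem 2.1.
- A closed chain with at least four elements is determined by its first two and last two elements and their letters. Its other elements are exactly those not regular on these four, and their profiles give their letters. The map $d$ gives the order of any two elements that are not alike. In a prime map some element is below the chain, since otherwise its last two elements would form a side, so only symbols of $d$ occur in its letters. Hence all such chains can be listed.

Consider a remaining prime map with $\lambda\le k$. By Proposition 4.2, and Proposition 4.3 with $Y=X'=X$, it has $O(k^2)$ elements. So we reject if any remaining map is larger than this.

The others are decided by exhaustive search. A trimmed model has at most $k$ independent cycles in total, so the network obtained from it as in Section 2 has $O(k^2)$ vertices. ∎

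## 6. Networks without the Helly property

In this section we determine for which $k$ the Helly property can be dropped.

**Theorem 6.1.** *Let $|M|\ge3$. There is an integer $n$ such that every map with $\lambda^*>k$ contains a subdivision of a map on at most $n$ points with $\lambda^*>k$, if and only if $k\le1$. For $k\le1$, one value of $n$ works for every $M$.*

For $k=0$ this follows from Theorem 2.1. For $k=1$, we show in the Appendix that an obstruction for $\lambda^*\le1$ that is not prime has at most 12 elements. Theorem 5.1 bounds the reduced prime obstructions, and the proof of Theorem 5.2 then applies. For $k\ge2$ we need one more lower bound.

**Lemma 6.2.** *Suppose that $G_d[Z]$ is 2-connected and that no cluster of a model $N$ contains three elements of $Z$. Then the level of $N$ is at least the number of independent cycles of $G_d[Z]$.*

*Proof.* The sets $V_z=\{w:C(w)\cap Z=\{z\}\}$, for $z\in Z$, are disjoint and connected. Each edge $zz'$ has its own vertex $\operatorname{lca}(z,z')$, which lies outside these sets and has children in $V_z$ and $V_{z'}$. Take these vertices and arcs together with a spanning tree of each $V_z$. This subgraph has as many independent cycles as $G_d[Z]$, and by 2-connectedness all its cycles lie in one blob. ∎

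*Proof of Theorem 6.1 for $k\ge2$.* Fix distinct symbols $p,q,r$. A *bead* consists of a clique $\{u,c,v,u',c'\}$ and $k-2$ internally disjoint paths of length $3$ from $u$ to $v$. All its edges carry $p$, except that $d(u,c)=q$ and $d(u',c')=r$. Its *ports* are $F=\{u,v\}$ and $F'=\{u',v\}$.

Form $d_m$ from $m$ disjoint beads by joining each element of $F'_i$ to each element of $F_{i+1}$, for $1\le i<m$. Add $k+1$ elements adjacent only to $F_1$, and $k+1$ elements adjacent only to $F'_m$. All new edges carry $p$.

Suppose that $d_m$ has a model of level at most $k$. Call a port *realized* if it is the intersection of some cluster with its bead.

*At least one of $F'_i$ and $F_{i+1}$ is realized.* Together with the $k-2$ paths of bead $i+1$, these ports induce a 2-connected graph with $k+1$ independent cycles. By Lemma 6.2, some cluster contains one of the two ports and an element of the other. This cluster realizes the former port. The same argument, using the $k+1$ added elements, shows that $F_1$ and $F'_m$ are realized.

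*No bead has both ports realized.* Suppose that a bead $Y$ does. By adding two roots, we obtain a model of level at most $k$ for $Y\cup\{a,a'\}$, where $a$ and $a'$ are joined by $p$ to $F$ and $F'$, respectively.

This map is prime. Its graph is 2-connected, so both frontiers of a non-trivial split would have at least two elements, and every crossing edge would lie in a triangle. In particular, the $k-2$ paths do not cross. If $a$ were in a frontier, then the other frontier would be $\{u,v\}$, which would force $c,c',u',a'$ onto the side of $a$. But $a'$ is adjacent to $v$ and not to $u$. So $a,u,v$ lie on one side, and likewise so do $a',u',v$. The other side would be $\{c,c'\}$, which is ruled out by $d(c,u)\ne d(c',u)=d(c,v)$.

Normalizing and trimming now give a connected model of $Y$ with at most $k$ independent cycles, in which $\operatorname{lca}(u,v)$ and $\operatorname{lca}(u',v)$ have clusters $F$ and $F'$. After deleting vertices with empty cluster, its number of independent cycles is
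$$\sum_{w\notin Y}(\operatorname{outdeg}(w)-1)-|Y|+1,\qquad\text{where } |Y|=2k+1 .$$
The $3(k-2)$ path edges and the pairs $uc,\ u'c',\ uv,\ u'v$ have pairwise distinct least common ancestors. These also differ from the least common ancestors of the six remaining pairs
$$uu',\quad uc',\quad cu',\quad cc',\quad cv,\quad c'v .$$
So the latter vertices contribute at most $2$ to the sum.

Suppose that the six pairs have a single least common ancestor. It has children above $\{u,v\}$, $\{u',v\}$, $\{c\}$ and $\{c'\}$. These four children are distinct, because no child lies above one of the six pairs. The contribution is then at least $3$, a contradiction.

So there are two least common ancestors, each of outdegree $2$. Each serves the edge set of a complete bipartite graph. The only partition of the six pairs into two such graphs is into $\{u,c\}\times\{u',c'\}$, served by a vertex $\rho$, and $\{v\}\times\{c,c'\}$, served by a vertex $\sigma$.

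One child of $\sigma$ lies above $c$ and $c'$ but not above $v$. It lies above $\rho$, and hence above $u$ and $u'$. Since $\sigma$ is neither $\operatorname{lca}(u,v)$ nor $\operatorname{lca}(u',v)$, its other child lies above $u$, $u'$ and $v$. That child then lies above $\rho$ and hence above $c$, contradicting $\sigma=\operatorname{lca}(c,v)$.

The two italicized statements imply that $F_1,F_2,\dots,F_m$ are realized and that $F'_m$ is not. This is a contradiction, so $\lambda^*(d_m)>k$.

*For each $j$ and each $z\in\{c_j,c'_j,v_j\}$, we have $\lambda^*(d_m-z)\le k$.* In the following models, each of the $k-2$ paths is represented by one root per edge, which adds at most $k-2$ cycles.

- For a bead $i<j$, take a root labelled $p$ with three suitably labelled children, whose own children are $\{u,c\}$, $\{u',c'\}$ and $\{u,v\}$. Add a leaf $b$ and join it to $u'$ and to $v$ by two further roots. This gives two cycles and realizes $F$ by a vertex not above $b$.
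- For a bead $i>j$, interchange primed and unprimed elements, so that $F'$ is realized.
- For bead $j$ without $c$, take a root labelled $p$ with three children, whose own children are $\{u,v\}$, $\{u',v\}$ and $\{u',c'\}$. This gives two cycles and realizes both ports. The case of $c'$ is symmetric. Without $v$, a tree explains the rest of the clique, and the ports are single leaves.

As in Lemma 3.1(1), join each leaf $b$ by an arc to the vertex realizing the next port in the direction of bead $j$. Attach each of the added end elements by one new root. The result is a model of $d_m-z$ of level at most $k$.

So every submap of $d_m$ with $\lambda^*>k$ contains $m$ disjoint triangles. Subdividing creates no triangles, so such a submap is not a subdivision of a map on fewer than $3m$ points. As $m$ is arbitrary, no $n$ exists. ∎

## 7. Discussion

We have extended the characterization of symbolic arboreal maps to Helly networks of every level, and shown that level $1$ is the last at which it extends to all networks.

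We have not determined the exact order of the bound in Theorem 5.2. By Lemma 6.2, a map whose graph is $K_{2,k+2}$ is a reduced obstruction on $k+4$ points. So the optimal bound lies between linear and quadratic in $k$. Our proofs also do not produce short explicit lists, and it would be interesting to find the list for $k=1$, in analogy with [7].

Finally, Theorem 6.1 does not rule out a polynomial-time test for $\lambda^*(d)\le k$ when $k$ is fixed. We leave the existence of such a test open.

## Appendix

Here we complete the proof of Theorem 6.1. Let $d$ be an obstruction for $\lambda^*\le1$ that has a non-trivial split. We show that $|X|\le12$.

Call a pair $(B,F)$ *realizable* if $d|B$ has a model of level at most $1$ in which $F$ is a cluster. By Lemma 3.1(1):

**(∗)** If $A\to B$ is a split of $d$ with $|B|\ge2$, and $F$ is the frontier of $B$, then $(B,F)$ is not realizable.

In particular, $G_d$ has no cut vertex. A *segment* of a cycle in a model is the part between two consecutive sinks of that cycle, including both.

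**Lemma A.1.** *Let $K$ be a clique that lies in no cluster of a normal model of level at most $1$. Then the model has a cycle with exactly three sinks such that the elements of $K$ are attached precisely at these sinks and are their descendants.*

*Proof.* The cut-arcs with elements of $K$ on both sides form a subtree of the tree of blobs. Choose a blob $\beta$ of this subtree that none of these arcs enters. Each element of $K$ is a descendant of the vertex of $\beta$ at which it is attached. So $\beta$ is non-trivial, and hence a cycle.

Any two of these attachment vertices lie in a common segment, but no segment contains them all. A vertex that is not a sink lies in only one segment. So they are all sinks, there are at least three of them, and they are pairwise consecutive. ∎

**Lemma A.2.** *If $A\to B$ is a non-trivial split of $d$, then there is a set $B_0\subseteq B$ such that $|B_0|\le6$, $G_d[B_0]$ is connected, $|B_0\cap F|=2$, and $(B_0,B_0\cap F)$ is not realizable.*

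*Proof.* Take $a$ in the frontier of $A$, and a normal model of $d|(B+a)$ of level at most $1$. By (∗), the clique $F+a$ lies in no cluster. Lemma A.1 gives a cycle with sinks $h_1,h_2,h_3$, where $a$ is attached at $h_1$. All neighbours of $a$ are attached at sinks.

Consider a piece that does not contain $a$ and whose cut-arc leaves the cycle. It is the second side of a split of $d$, and is realizable with its frontier. By (∗), it is a single element. In particular, single elements $u$ and $v$ are attached at $h_2$ and $h_3$.

A non-empty piece at an interior vertex of one of the two segments containing $h_1$ would contain no neighbour of $a$. So its cut-arc would enter the cycle, and its only outside neighbour would be $u$ or $v$. As $G_d$ has no cut vertex, there is no such piece.

Let $B_1$ be the set of elements attached to the third segment. The sources of the other two segments both have label $f(a)$. Hence $X\setminus B_1\to B_1$ with frontier $\{u,v\}$, and so $(B_1,\{u,v\})$ is not realizable.

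Let $\rho$ be the source of the third segment, and put $p=t(\rho)=d(u,v)$. Suppose that every element attached strictly between $\rho$ and $h_3$ is attached by an outgoing cut-arc at a vertex labelled $p$. Keep only the third segment and what is attached to it, and make these elements children of $\rho$. Replace the path from $\rho$ to $h_3$ by a new child of $\rho$, with label $p$ and children $h_2,h_3$. This realizes $(B_1,\{u,v\})$, a contradiction.

So strictly between $\rho$ and $h_3$ there is an outgoing piece at a vertex not labelled $p$, or a non-empty incoming piece. An incoming piece has an outgoing one strictly between it and $h_3$, since $v$ is not a cut vertex. The same holds between $\rho$ and $h_2$.

We can therefore choose a set $B_0\subseteq B_1$ consisting of a clique $\{u,v,c,c'\}$ and at most two further elements $z,z'$, such that:

- $d(c,v)=d(c',u)=d(c,c')=p$;
- $d(c,u)\ne p$, or $z$ is present and its neighbours in $B_0$ are exactly $c$ and $u$;
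- $d(c',v)\ne p$, or $z'$ is present and its neighbours in $B_0$ are exactly $c'$ and $v$.

Suppose that a model $N$ with no empty cluster realizes $(B_0,\{u,v\})$. Let $V_0$ be the set of vertices whose cluster lies in $\{u,v\}$, and $V_1$ the set of all others. Then $\operatorname{lca}(u,v)\in V_0$, and both sets are connected. So at most two arcs join them, and these are directed from $V_1$ to $V_0$.

Some element $s$ has $d(s,u)\ne d(s,v)$. So, by symmetry, we may assume that one of these arcs has a head with cluster $\{u\}$. Since $c$ is adjacent to $v$, there is a second arc $e_1$, whose head has cluster $\{v\}$ or $\{u,v\}$. The two arcs lie on a cycle, whose arcs inside $V_1$ are cut-arcs of $N[V_1]$.

Follow this cycle upwards from $e_1$ to its first source $\sigma$, and let $e$ be the other arc of the cycle leaving $\sigma$. Let $D$ be the set of elements of $B_0\setminus\{u,v\}$ that lie beyond $e$ in $N[V_1]$, with $D=\emptyset$ if $e$ leaves $V_1$. For $s,s'\in B_0\setminus\{u,v\}$ we have the following.

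- (a) If $s\in D$ is adjacent to $v$, then $s\in C(\sigma)$ and $d(s,v)=t(\sigma)$.
- (b) If $s\in D$ is adjacent to $s'\notin D$, then $s\in C(\sigma)$, and $s'$ shares an ancestor with $\sigma$.
- (c) If $s\notin D$, then every common ancestor of $s$ and $u$ is an ancestor of $v$.

Suppose that the head of $e_1$ has cluster $\{v\}$. Then no vertex of $V_1$ lies above $\operatorname{lca}(u,v)$, so $c,c'\in D$ by (c). By (a), $d(c',v)=d(c,v)=p$, so $z'$ is present. By (a) or (b), $z'$ shares an ancestor with $\sigma$. Hence it is adjacent to $c\in C(\sigma)$, a contradiction.

Suppose instead that the head of $e_1$ has cluster $\{u,v\}$. Then every neighbour of $v$ in $V_1$ is adjacent to $u$. So $z'$ is absent and $d(c',v)\ne p$. By (c), every $s\notin D$ satisfies $d(s,u)=d(s,v)$. Hence $c'\in D$, and $t(\sigma)\ne p$ by (a). It follows that $c\notin D$ and $d(c,u)=p$. So $z$ is present, and $z\in D$. By (b), $z\in C(\sigma)$, so $z$ is adjacent to $v$, a contradiction. ∎

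To finish, take a non-trivial split $A\to B$, and let $A'$ be the frontier of $A$. Take $B_0$ as in Lemma A.2, with $B_0\cap F=\{u,v\}$. Let $A_0\subseteq A$ be such that $G_d[A_0\cup B_0]$ is connected, and suppose that $A_0\cup B_0\ne X$. Then this set has a normal model of level at most $1$.

For each $a\in A_0\cap A'$, no cluster contains $\{a,u,v\}$, since such a cluster would meet $B_0$ in $\{u,v\}$. By Lemma A.1, the elements $a,u,v$ are attached at the three sinks of a cycle. This cycle contains $\operatorname{lca}(u,v)$, so it is the same for every $a$. The sink at which $a$ is attached therefore has cluster $A_0\cap A'$. Consequently $A_0\cap A'$ is a clique, $f$ is constant on it, and $(A_0,A_0\cap A')$ is realizable.

If two elements of $A'$ are non-adjacent or have different values of $f$, let $A_0$ consist of them. Otherwise $B\to A$ is also a split, and we let $A_0$ be the set given by Lemma A.2 for this split. In either case the conclusion of the previous paragraph fails. Hence $X=A_0\cup B_0$, and $|X|\le12$. ∎
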